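\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ball}{\mathbb B}
\newcommand{\T}{\mathcal T^\varepsilon}
\newcommand{\Q}{\mathcal Q^\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Oe}{\Omega^\ast_\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Locally periodic unfolding with cut perforations]{Locally periodic unfolding method in domains with perforations cut at the interfaces between patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the compactness theorem for the locally periodic (l-p) unfolding operator in perforated domains remains valid if the perforations extend to the boundaries of the periodic patches. The period is $\ve$ and the patches are cubes of side $\ve^r$. For arbitrary connected open microstructures of varying shape, the theorem holds in $W^{1,p}$ if the unperforated layers between the patches are much thicker than $\ve^{p-r(p-1)}$, and this thickness is optimal. If the holes lie inside the periodicity cells and the dimension is at least three, no layers are needed. For thinner or absent layers we give an arithmetic condition on the transformation matrix that is necessary and sufficient for the theorem to hold, for all shapes and shifts, on a dense open set. For a generic matrix the theorem then holds in the whole domain, for all shapes and shifts, if and only if $r<1/2$.
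\end{abstract}

\maketitle

\section{Introduction}

In plywood-like composites, graded lattice materials and many biological tissues, the size and orientation of the pores change slowly in space. A common model of such a medium divides it into patches of side $\ve^r$, with $0<r<1$, and fills each patch with an $\ve$-periodic structure whose cell is determined by a matrix $D(x)$ \cite{Briane93,Briane94,Pt13}. The lattices of two neighboring patches do not match. This is harmless for a composite with uniformly elliptic coefficients. In a perforated medium it may interrupt every path from one patch to the next.

The periodic unfolding method \cite{CDG,CDDGZ} was extended to these locally periodic (l-p) media by Ptashnyk \cite{Pt15}. The central result for perforated domains is \cite[Theorem 4.4]{Pt15}: for a sequence bounded in $W^{1,p}$, the unfolded gradients converge along a subsequence to $\nabla w+D^{-T}\nabla_yw_1$, with $w_1$ periodic. There $D$ is Lipschitz, the reference hole is a fixed Lipschitz set, and \emph{all cells that cross the boundary of a patch are left unperforated}. For holes inside the cells, the patches are thus joined by solid layers of thickness of order $\ve$. A remark in \cite[Section 7]{Pt15} suggests that holes in these layers can be treated by extension.

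Here we let the perforations continue to the boundaries of the patches, or to a layer of thickness $h_\ve\ge0$, and cut them there. Extension operators with uniform bounds on the gradient then need not exist. We prove the following.
\begin{itemize}
\item If $h_\ve\gg\ve^{p-r(p-1)}$, the compactness theorem holds for every continuous $D$ and every connected open microstructure. No boundary regularity is needed and the shape may depend on $x$. The condition on $h_\ve$ cannot be weakened.
\item If the holes lie inside the cells and $d\ge3$, the theorem holds with no layers, for every $r$ and every continuous $D$. This is false for $d=2$.
\item For thin or absent layers we characterize the $C^1$ matrices $D$ for which the theorem holds, for all shapes and shifts, on a dense open set. For generic $D$ it holds in the whole domain, for all shapes and shifts, exactly when $r<1/2$.
\end{itemize}

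Sections~\ref{s:dom} and~\ref{s:def} contain the geometric setting and the definitions, and Section~\ref{s:main} the main results. In Section~\ref{s:int} compactness is reduced to an estimate for the jumps of an interpolation operator across the faces of the patches. This estimate is proved in Section~\ref{s:link}. The counterexamples are constructed in Section~\ref{s:seal}, and the characterization is completed in Section~\ref{s:char}. Section~\ref{s:app} treats a Neumann problem and plywood-like structures, and Section~\ref{s:disc} discusses the scope of the results.

For a single periodic lattice, connected perforated domains were treated by extension in \cite{ACDP}, by local averages in \cite{AM}, and without boundary regularity in \cite{Zhikov}. Perforated domains that are deformations of periodic ones are covered by \cite{Wiedemann}. Patchwise periodic composites have been studied in elasticity \cite{Seguin} and on manifolds \cite{FGKR}, and error estimates for finitely many patches with different lattices are given in \cite{Senik}; these works concern media without holes. The recent application \cite{Pt26} of l-p unfolding uses holes in complete cells and an extension operator. We know of no earlier compactness result for holes cut at the boundaries of the patches. Our proofs use the $Q_1$-interpolation of local averages from \cite{CDG,CDDGZ,Pt15}. The handling of scaled jumps is close to the homogenization of interfacial resistances \cite{Lipton,Hummel}. We count contacts between two patches by Weyl's method of exponential sums; the related lifting of a junction of periodic media to a higher-dimensional periodic one is used for waves in \cite{AFJ}.

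To see what can go wrong, take $d=2$, $D=I$ and the hole $[\frac18,\frac78]^2$. Suppose that the line between two patches passes through the middle of a row of holes of each patch, and that the two rows are shifted by half a period. Then the holes cover the line and form a crack of length $\ve^r$. If $D$ varies smoothly, the relative shift changes along the line by an amount of order $\ve^{2r-1}$, measured in periods. For $r<1/2$ this moir\'e effect can restore contact on a scale much smaller than the patch. For $r\ge1/2$ it cannot. A further difficulty is that contact alone is not enough, since the touching parts may have been cut off from their own patches.

\section{Locally periodic perforated domains with cut perforations}\label{s:dom}

Let $d\ge2$, $1<p<\infty$, $0<r<1$, $Y=(0,1)^d$, and let $\Omega\subset\R^d$ be a bounded domain. The parameter $\ve$ runs through a sequence tending to zero, and $\delta=\ve^r$. Periodic means $\Z^d$-periodic, and $\Ball(z,\rho)$ is an open ball.

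For each $\ve$ we fix a grid of mesh $\delta$, parallel to the axes and in arbitrary position. Its open cubes that meet $\Omega$ are denoted by $\Omega_n$, their centers by $c_n$, and the union of their boundaries by $\Sigma_\ve$. A \emph{$j$-face} is the common face $F$ of a \emph{lower} cube $\Omega_n$ and an \emph{upper} cube $\Omega_m=\Omega_n+\delta e_j$. Its center is $c_F$ and its relative boundary is $\partial F$. We say that $F$ lies in an open set if both closed cubes do.

Let $D$ be a continuous field of invertible matrices on a neighborhood of $\overline\Omega$, and put $B=D^{-1}$. The shape of the material is given by an open set $\E\subset\R^d\times\R^d$ whose sections
\[
E_x=\{y:(x,y)\in\E\}
\]
are periodic, and are nonempty and connected for $x\in\overline\Omega$. Nothing else is assumed about $\E$. We say that the holes are \emph{interior} if $\partial Y\subset E_x$ for all $x\in\overline\Omega$. An example is $E_x=\R^d\setminus(K(x)\overline Y_0+\Z^d)$ from \cite{Pt15}, where $K$ is continuous, $K(x)\overline Y_0\subset Y$ and $Y\setminus K(x)\overline Y_0$ is connected.

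Choose \emph{sampling points} $x_n^\ve\in\Omega_n$ and \emph{shifts} $s_n^\ve\in\R^d$, and set
\[
D_n=D(x_n^\ve),\qquad B_n=B(x_n^\ve),\qquad E_n=E_{x_n^\ve},\qquad \theta_n(x)=B_nx/\ve-s_n^\ve .
\]
The sampling is \emph{central} if $x_n^\ve=c_n$. For $h_\ve\ge0$ the perforated domain is the open set
\[
\Oe=\Omega\setminus\bigcup_n\big\{x\in\overline{\Omega_n}:\ \theta_n(x)\notin E_n,\ \dist(x,\Sigma_\ve)\ge h_\ve\big\}.
\]
If $h_\ve=0$, an inner point $z$ of a face belongs to $\Oe$ only if both $\theta_n(z)\in E_n$ and $\theta_m(z)\in E_m$. We call the layers \emph{thick} if
\begin{equation}\label{thick}
\frac{h_\ve}{\ve^{p-r(p-1)}}=\frac{h_\ve\delta^{p-1}}{\ve^p}\to\infty ,
\end{equation}
and \emph{thin} otherwise. Since $p-r(p-1)>1$, thick layers may be much thinner than one period.

\section{Definitions of the l-p unfolding operator, the compactness property and resonances}\label{s:def}

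A \emph{cell} is a set $\theta_n^{-1}(\xi+Y)$, with $\xi\in\Z^d$, that is contained in $\Omega_n\cap\Omega$. The part of $\Omega$ not covered by cells has measure tending to zero. We use the operator of \cite{Pt15}, with the microscopic variable in the whole space.

\begin{definition}
Let $\psi$ be measurable on $\Oe$ and extended by zero. For $x$ in the cell $\theta_n^{-1}(\xi+Y)$ and $y\in\R^d$ we set
\[
\T(\psi)(x,y)=\psi\big(\theta_n^{-1}(\xi+y)\big).
\]
If $x\in\Omega$ lies in no cell, we set $\T(\psi)(x,y)=0$.
\end{definition}

A change of variables gives, for every bounded measurable $W\subset\R^d$,
\begin{equation}\label{Tbound}
\|\T(\psi)\|_{L^p(\Omega\times W)}\le C_W\|\psi\|_{L^p(\Oe)} .
\end{equation}
For open $U\subset\Omega$ let $\mathcal Y_U=\E\cap(U\times Y)$.

\begin{definition}
The \emph{compactness property} holds in $U$ if every sequence $\{w^\ve\}$ with $\|w^\ve\|_{W^{1,p}(\Oe)}\le C$, indexed by any subsequence of $\{\ve\}$, has a subsequence such that
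\begin{align*}
\T(w^\ve)&\rightharpoonup w&&\text{weakly in }L^p(\mathcal Y_U)\text{ and strongly in }L^q(\mathcal Y_U)\text{ for }1\le q<p,\\
\T(\nabla w^\ve)&\rightharpoonup\nabla w+D^{-T}\nabla_yw_1&&\text{weakly in }L^p(\mathcal Y_U).
\end{align*}
Here $w\in W^{1,p}(U)$, the function $w_1$ is measurable on $\E\cap(U\times\R^d)$, and $w_1(x,\cdot)\in W^{1,p}_{\rm loc}(E_x)$ is periodic for a.e.\ $x\in U$.
\end{definition}

Let $P_j$ be the orthogonal projection onto $e_j^\perp$. In the variable $y$, a $j$-face has the normal $\nu_j(x)=D(x)^Te_j$. We put
\[
L_j(x)=\Z^d\cap\R\,\nu_j(x)=\{k\in\Z^d:P_jB(x)^Tk=0\}.
\]
This group has rank zero or one.

\begin{definition}
Let $D\in C^1$. A \emph{resonance} consists of a nonempty open set $V\subset\Omega$, an index $j$ and a vector $l\in\Z^d$ such that $l\notin L_j(x)$ for all $x\in V$, and
\[
r\ge1/2\qquad\text{or}\qquad P_j\,\partial_jB^T\,l=0\ \text{ in }V .
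\]
The resonance is \emph{rational} if some $k\ne0$ belongs to $L_j(x)$ for all $x\in V$.
\end{definition}

For $r\ge1/2$ there is always a resonance.

\section{Main convergence results for the l-p unfolding operator}\label{s:main}

The first result gives the optimal thickness of the layers.

\begin{theorem}\label{t:layer}
(i) If the layers are thick, the compactness property holds in $\Omega$ for all $D$, $\E$, sampling points and shifts.

(ii) If the layers are thin and $D=I$, there are a Lipschitz set $E_x\equiv E$ and shifts for which the compactness property fails in $\Omega$. For $d=2$ the hole can be an interior square.
\end{theorem}

For interior holes the layers are superfluous in dimension three and higher.

\begin{theorem}\label{t:wall}
If $d\ge3$ and the holes are interior, the compactness property holds in $\Omega$ for all $h_\ve\ge0$, $r\in(0,1)$, $D$, sampling points and shifts.
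\end{theorem}

If the reference cell is regular, the convergence of the functions improves.

\begin{theorem}\label{t:strong}
In the situation of Theorem~\ref{t:layer}(i) or Theorem~\ref{t:wall}, suppose that $E_x\equiv E$ contains the closed edges of $\overline Y$ and that $Y^\ast=E\cap Y$ is a Lipschitz domain. Then we can take $w_1\in L^p(\Omega;W^{1,p}(Y^\ast))$, and $\T(w^\ve)\to w$ weakly in $L^p(\Omega;W^{1,p}(Y^\ast))$ and strongly in $L^p_{\rm loc}(\Omega;W^{1,p}(Y^\ast))$.
\end{theorem}

For a hole with $\overline Y_0\subset Y$, the perforated domain of \cite{Pt15} on the same grid contains our $\Oe$ with $h_\ve=c\ve$, for some $c>0$. Hence \cite[Theorem 4.4]{Pt15} for such holes follows from Theorems~\ref{t:layer}(i) and~\ref{t:strong} by restriction.

For thin layers the answer is decided by the resonances.

\begin{theorem}\label{t:char}
Let the layers be thin, let $D\in C^1$, and let the sampling be central.
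\begin{itemize}
\item[(i)] The compactness property holds in some dense open subset of $\Omega$, for every $\E$ and all shifts, if and only if there is no resonance.
\item[(ii)] It holds in some dense open subset of $\Omega$, for every $\E$ with interior holes and all shifts, if and only if $d\ge3$ or there is no rational resonance.
\end{itemize}
In both cases the counterexamples have a Lipschitz set $E_x\equiv E$.
\end{theorem}

The dense open set in (i) cannot be replaced by $\Omega$, see the remark in Section~\ref{s:char}. For a generic matrix, however, it can.

\begin{theorem}\label{t:gen}
Let the layers be thin and the sampling central. Let $B_0$ be a $C^3$ field of invertible matrices near $\overline\Omega$, and let $D=(B_0+A)^{-1}$, where $A$ is a matrix-valued polynomial of degree at most two. For almost every sufficiently small $A$ the following holds.
\begin{itemize}
\item[(i)] The compactness property holds in $\Omega$ for every $\E$ and all shifts if and only if $r<1/2$.
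\item[(ii)] For interior holes it holds in $\Omega$ for all shifts and all $r\in(0,1)$.
\end{itemize}
\end{theorem}

\section{The interpolation operator $\Q$: Reduction to the jumps across faces}\label{s:int}

In this section and the next we fix $\bar x\in\Omega$ and a ball $U_0\Subset\Omega$ centered at $\bar x$, which may be shrunk finitely many times. We consider only small $\ve$ and cubes in $U_0$. Constants do not depend on $\ve$ or on the function being estimated.

A \emph{chain} is a connected finite union of open balls. The Poincar\'e--Wirtinger inequality holds on every chain. On convex sets it holds with constant $C(d,p)$ times the diameter. Every compact subset of $E_{\bar x}$ lies in a chain $W\Subset E_{\bar x}$, and then $W+\Z^d\subset E_x$ for all $x$ near $\bar x$, because $\E$ is open.

Fix any ball $b\Subset Y\cap E_{\bar x}$ and a chain $W_0\Subset E_{\bar x}$ containing $b+\{0,1\}^d$. Choose $R_0$ such that $\theta_n^{-1}(\xi+(W_0\cup\overline Y))\subset\Ball(x,R_0\ve)$ whenever $\theta_n(x)\in\xi+\overline Y$. The \emph{core} of $\Omega_n$ is the closed concentric cube of side $\lambda\delta$, where $\lambda=1-2R_0\ve/\delta$.

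\begin{definition}
For $w\in W^{1,p}(\Oe)$ let $m_n(\xi)$ be the mean of $w\circ\theta_n^{-1}$ over $\xi+b$. Let $v_n$ be the function on the core of $\Omega_n$ for which $v_n\circ\theta_n^{-1}$ is the $Q_1$-interpolant of the values $m_n(\xi)$, $\xi\in\Z^d$. We set
\[
\Q w(x)=v_n\big(c_n+\lambda(x-c_n)\big)\qquad\text{for }x\in\Omega_n .
\]
\end{definition}

By $\nabla\Q w$ we mean the gradient taken in each cube separately. The traces of $\Q w$ on a face from the lower and the upper cube are $(\Q w)^-$ and $(\Q w)^+$, and $[\Q w]$ is their difference. The local energy
\[
\I_R(z)=\Big(\ve^{p-d}\int_{\Ball(z,R\ve)\cap\Oe}|\nabla w|^p\,dx\Big)^{1/p}
\]
satisfies, by Fubini's theorem,
\begin{equation}\label{fub}
\int_{\R^d}\I_R^p\,dx\le C_R\,\ve^p\|\nabla w\|^p_{L^p(\Oe)},\qquad
\int_{\Sigma_\ve}\I_R^p\,d\sigma\le C_R\,\ve^{p-1}\|\nabla w\|^p_{L^p(\Oe)} .
\end{equation}
The Poincar\'e inequality on $W_0$ gives $|\nabla v_n|\le C\ve^{-1}\I_{R_0}$ a.e.\ in the core. By convexity,
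\begin{equation}\label{lip}
|v_n(x)-v_n(x')|\le C_R\,\I_{R+R_0}(z)\qquad\text{for $x,x'$ in the core and in }\Ball(z,R\ve).
\end{equation}
Also $|v_n(x)|^p\le C\ve^{-d}\int_{\Ball(x,R_0\ve)\cap\Oe}|w|^p$. Hence the $L^p$-norms of $\Q w$ and $\nabla\Q w$ are bounded by $C\|w\|_{W^{1,p}(\Oe)}$.

\begin{definition}
The point $\bar x$ is \emph{$j$-linked} if there are $U_0$, constants $\kappa,R>0$ and numbers $\beta_\ve$ with $\beta_\ve(\ve/\delta)^{p-1}\to0$ such that the following holds for every $N\in\mathbb N$ and all $\ve\le\ve(N)$. If a $j$-face in $U_0$ is divided into $N^{d-1}$ equal cubes $S$, then each $S$ has a subset $S'$ with $|S'|\ge\kappa|S|$ on which
\begin{equation}\label{bridge}
|[\Q w](z)|^p\le\beta_\ve\,\I_R(z)^p\qquad\text{for all }w\in W^{1,p}(\Oe).
\end{equation}
\end{definition}

Whenever we prove that a point is linked, the proof applies to every choice of $b$, $W_0$ and $R_0$.

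\begin{lemma}\label{l:jump}
If $\bar x$ is $j$-linked and $\{w^\ve\}$ is bounded in $W^{1,p}(\Oe)$, then
\[
J_j^\ve:=\delta^{1-p}\sum_F\int_F|[\Q w^\ve]|^p\,d\sigma\to0\qquad\text{and}\qquad\sum_F\int_F|[\Q w^\ve]|\,d\sigma\to0,
\]
where the sums run over the $j$-faces in $U_0$.
\end{lemma}

\begin{proof}
Let $S^\pm$ be the two $d$-dimensional cubes with face $S$, and let $a^\pm$ be the means of $\Q w^\ve$ over them. The scaled trace inequality reads
\[
\int_S|(\Q w^\ve)^\pm-a^\pm|^p\le C(\delta/N)^{p-1}\int_{S^\pm}|\nabla\Q w^\ve|^p .
\]
Since $|S||a^+-a^-|^p\le\kappa^{-1}\int_{S'}|a^+-a^-|^p$, it follows that
\[
\int_S|[\Q w^\ve]|^p\le\frac C\kappa\Big(\int_{S'}|[\Q w^\ve]|^p+(\delta/N)^{p-1}\int_{S^+\cup S^-}|\nabla\Q w^\ve|^p\Big).
\]
Summing and using \eqref{bridge} and \eqref{fub}, we get $J_j^\ve\le C(\beta_\ve(\ve/\delta)^{p-1}+N^{1-p})$, with $C$ independent of $N$. Let $\ve\to0$ and then $N\to\infty$. The faces have total area at most $C/\delta$, so the second sum is at most $C(J_j^\ve)^{1/p}$ by H\"older's inequality.
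\end{proof}

\begin{lemma}\label{l:comp}
(i) If $\bar x$ is $j$-linked for every $j$, the compactness property holds in a neighborhood $U$ of $\bar x$. Along the corresponding subsequence, $\Q w^\ve\to w$ in $L^p(U)$.

(ii) If the compactness property holds in each member of a family of open sets, it holds in their union.

(iii) Suppose that the compactness property holds in an open set of full measure in $\Omega$, and let $w$ be one of the resulting limits. If $\bar x$ is $j$-linked, the distributional derivative $\partial_jw$ belongs to $L^p$ near $\bar x$.
\end{lemma}

\begin{proof}
Let $U\Subset U_0$ be a concentric ball. Let $M_\ve$ be the union of the cells at distance more than $\sqrt{\ve\delta}$ from $\Sigma_\ve$, so that $|U\setminus M_\ve|\to0$. Call $U'\times W$ \emph{admissible} if $U'\subset U$ is open, $W\supset W_0$ is a chain, and $U'\times W\Subset\E$. Countably many admissible sets cover $\E\cap(U\times\R^d)$.

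\emph{Step 1.} Let $U'\times W$ be admissible and let $x\in U'\cap M_\ve$ lie in the cell $\theta_n^{-1}(\xi+Y)$. For small $\ve$ we have $\theta_n^{-1}(\xi+W)\subset\Omega_n\cap\Oe$. The Poincar\'e inequality on $W$ and \eqref{lip} give, for some $R$,
\[
\|\T(w^\ve)(x,\cdot)-m_n(\xi)\|_{L^p(W)}+|m_n(\xi)-\Q w^\ve(x)|\le C\I_R(x).
\]
By \eqref{fub}, and without any linking assumption,
\begin{equation}\label{meas}
\T(w^\ve)-\Q w^\ve\to0\quad\text{in measure on }\mathcal Y_U .
\end{equation}

\emph{Step 2.} A segment of length $t$ parallel to $e_j$ crosses at most $1+t/\delta$ faces. Integrating along such segments and using H\"older's inequality, we obtain for small $t>0$ and $U\Subset U_1\Subset U_0$
\[
\|\Q w^\ve(\cdot+te_j)-\Q w^\ve\|_{L^p(U_1)}\le Ct+(t+\delta)(J_j^\ve)^{1/p}.
\]
By Lemma~\ref{l:jump} and the Kolmogorov--Riesz theorem, a subsequence of $\Q w^\ve$ converges in $L^p(U)$ to some $w$. The jump part of its distributional gradient tends to zero in mass. Hence $w\in W^{1,p}(U)$ and $\nabla\Q w^\ve\rightharpoonup\nabla w$ in $L^p(U)$. Together with \eqref{meas} and \eqref{Tbound}, this gives the required convergence of $\T(w^\ve)$.

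Let $g^\ve$ be equal, on each cell of $M_\ve$, to the mean of $D_n^T\nabla v_n$ over that cell, and to zero elsewhere. We test with a continuous function of compact support and undo the dilation in the definition of $\Q$. Since $\lambda\to1$, $|U\setminus M_\ve|\to0$ and $p>1$, we find
\begin{equation}\label{geps}
g^\ve\rightharpoonup D^T\nabla w\quad\text{in }L^p(U).
\end{equation}

\emph{Step 3.} By \eqref{Tbound} we may assume that $\T(\nabla w^\ve)\rightharpoonup G$ in $L^p(U\times W)$ for every bounded $W$. For $x\in M_\ve\cap\Omega_n$,
\[
\T(\nabla w^\ve)(x,y+e_i)=\T(\nabla w^\ve)(x+\ve D_ne_i,y).
\]
The map $x\mapsto x+\ve D_ne_i$ on $M_\ve$ is injective, preserves measure and moves points by $O(\ve)$. Testing with a continuous function of compact support shows that $G$ is periodic in $y$.

For $x\in M_\ve$ put $\Phi^\ve(x,y)=\ve^{-1}(\T(w^\ve)(x,y)-m_n(\xi))$, and put $\Phi^\ve=0$ for other $x$. On an admissible set, $\Phi^\ve$ has zero mean over $b$, and $\nabla_y\Phi^\ve=D_n^T\T(\nabla w^\ve)$ for $x\in M_\ve$. Thus $\Phi^\ve$ is bounded in $L^p(U';W^{1,p}(W))$. It converges weakly to the unique $\Phi$ with zero mean over $b$ and $\nabla_y\Phi=D^TG$. The limits on $U'\times W$ and $U''\times W'$ agree on the overlap, since $(U'\cap U'')\times(W\cup W')$ is admissible. We obtain a measurable $\Phi$ with $\Phi(x,\cdot)\in W^{1,p}_{\rm loc}(E_x)$ for a.e.\ $x\in U$.

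As $G$ is periodic and $E_x$ is connected, $\Phi(x,y+e_i)-\Phi(x,y)=\zeta_i(x)$ does not depend on $y$. By the definition of the $Q_1$-interpolant,
\[
e_i\cdot g^\ve(x)=2^{1-d}\sum_{k\in\{0,1\}^d,\ k_i=0}\ \frac1{|b|}\int_b\big(\Phi^\ve(x,y+k+e_i)-\Phi^\ve(x,y+k)\big)\,dy .
\]
By \eqref{geps}, $\zeta_i=e_i\cdot D^T\nabla w$. Hence $w_1=\Phi-y\cdot D^T\nabla w$ is periodic and $G=\nabla w+D^{-T}\nabla_yw_1$ on $\E$. This proves (i).

\emph{Step 4.} For (ii), a countable subcover and a diagonal argument give $w\in W^{1,p}_{\rm loc}$ in the union, and $w_1$ is defined by a measurable partition in $x$. The convergences extend to the union by \eqref{Tbound}. By compactness of $\overline\Omega$, finitely many pairs $(b,W_0)$ serve all $x\in\overline\Omega$. Therefore $|Y\cap E_x|\ge c$, and
\begin{equation}\label{coer}
|\eta|\le C\|\eta+D(x)^{-T}\nabla\varphi\|_{L^p(Y\cap E_x)}
\end{equation}
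for all $\eta\in\R^d$ and all periodic $\varphi\in W^{1,p}_{\rm loc}(E_x)$. Indeed, the means of $y\cdot D^T\eta+\varphi$ over $b+e_i$ and $b$ differ by $e_i\cdot D^T\eta$, and we apply the Poincar\'e inequality on $W_0$. Thus $w$ and $\nabla w$ are $p$-integrable over the whole union.

For (iii), \eqref{meas} shows that $\Q w^\ve\to w$ in measure on $U$, and hence in $L^1(U)$. The distributional $j$-th derivative of $\Q w^\ve$ is the sum of a function bounded in $L^p$ and of the jumps across the $j$-faces. The latter tend to zero by Lemma~\ref{l:jump}.
\end{proof}

\section{Transmission across faces: Proofs of convergence results}\label{s:link}

Fix $j$ and write $\nu=\nu_j(\bar x)$ and $L=L_j(\bar x)$. We first identify points of a face at which the material is attached to the bulk of its own cube.

Let $A^\pm$ be the set of points $\gamma(0)$, where $\gamma:\R\to E_{\bar x}$ is continuous, $\gamma(t+1)-\gamma(t)$ is a constant vector of $\Z^d$, and
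\[
\pm\,\nu\cdot(\gamma(t)-\gamma(0))>0\qquad\text{for all }t>0 .
\]
These sets are periodic, and
\begin{equation}\label{meet}
\text{every hyperplane orthogonal to $\nu$ meets both $A^-$ and $A^+$.}
\end{equation}
To see this, take $a\in\Z^d$ with $\nu\cdot a>0$, join some point $y$ to $y+a$ within $E_{\bar x}$, and continue the path periodically. Its first point on the hyperplane belongs to $A^-$ and its last point belongs to $A^+$.

\begin{lemma}\label{l:stem}
For every $y\in A^-$ there are a periodic open set $O_y\ni y$, a ball $U_0$ and constants $\rho,R,C>0$ with the following property. Let $z$ belong to a $j$-face $F$ in $U_0$, with $\dist(z,\partial F)>R\ve$ and $\theta_n(z)\in O_y$. Then $\theta_n(\Ball(z,\rho\ve))\subset E_n$ and
\begin{equation}\label{stem}
\ve^{-d}\int_{\Ball(z,\rho\ve)\cap\Omega_n}|w-(\Q w)^-(z)|^p\,dx\le C\,\I_R(z)^p .
\end{equation}
The same holds for $A^+$, the upper cube and $(\Q w)^+$.
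\end{lemma}

\begin{proof}
After changing $s_n^\ve$ by an integer vector, we may assume that $\theta_n(z)$ is close to $y$. The inclusion holds if $\rho$, $O_y$ and $U_0$ are small. Shrinking $O_y$, we also have $\theta_n(\Ball(z,\rho\ve))\supset\Ball(y,\rho')$ for a fixed $\rho'>0$.

Let $\gamma$ be the path associated with $y$ and $a=\gamma(1)-y$, so that $\nu\cdot a<0$. Let $H=\{y':\nu\cdot(y'-y)<0\}$, and let $W'\Subset E_{\bar x}$ be a chain containing $y$ and $b$. Choose $T\in\mathbb N$ so large that $Ta+W'\Subset H$ and $\nu\cdot(Ta-y)<-R_0-1$. Choose $t_0\in(0,1)$ with $\gamma(t_0)\in\Ball(y,\rho')$. There is a chain $W\Subset E_{\bar x}\cap H$ that contains $\gamma([t_0,T])$, the set $Ta+W'$, and a ball $b'\subset\Ball(y,\rho')$ around $\gamma(t_0)$. Note that
\[
e_j\cdot(\theta_n^{-1}(y')-z)=\ve\,\nu_j(x_n^\ve)\cdot(y'-\theta_n(z)).
\]
So if $O_y$ and $U_0$ are small and $R$ is large, then $\theta_n^{-1}(W)\subset\Omega_n\cap\Oe$, and $\theta_n^{-1}(Ta)$ lies in the core.

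The Poincar\'e inequality on the half-ball $\Ball(z,\rho\ve)\cap\Omega_n$ compares $w$ with its mean over $\theta_n^{-1}(b')$. The Poincar\'e inequality on $W$ compares this mean with $m_n(Ta)=v_n(\theta_n^{-1}(Ta))$. Finally, \eqref{lip} compares $m_n(Ta)$ with $(\Q w)^-(z)$. After enlarging $R$, each of the three errors is at most $C\I_R(z)$.
\end{proof}

Finitely many sets $O_y$ can be used with common $\rho$, $R$, $C$ and $U_0$.

\begin{proof}[{\bf Proof of Theorem~\ref{t:layer}(i)}]
By Lemma~\ref{l:comp} it suffices to show that every $\bar x$ is $j$-linked for every $j$. Since $B(\bar x)e_j^\perp=\nu^\perp$, for every $y'\in\overline Y$ there is by \eqref{meet} a vector $t\in e_j^\perp$ with $y=y'+B(\bar x)t\in A^-$. The relation $y''+B_nt\in O_y$ then holds for $y''$ near $y'$ and $B_n$ near $B(\bar x)$. We cover $\overline Y$ by finitely many such neighborhoods and do the same for $A^+$. It follows that there is $R$ such that, for every $z\in F$ with $\dist(z,\partial F)>3R\ve$, there are $z^\pm\in F\cap\Ball(z,R\ve)$ at which \eqref{stem} holds for the upper and the lower cube, respectively. We may assume $\rho\le R$.

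Put $h=\min\{h_\ve,\rho\ve/2\}$ and, with $t\in e_j^\perp$,
\[
X^\pm=\{z^\pm+t\pm se_j:|t|<\rho\ve/2,\ 0<s<h\},\qquad X=\{z+t+se_j:|t|<2R\ve,\ |s|<h\}.
\]
Let $a^\pm$ be the mean of $w$ over $X^\pm$. On the segments of length $\ell=\rho\ve/2$ normal to $F$ we use
\[
\sup|f|^p\le C\Big(\ell^{-1}\int|f|^p+\ell^{p-1}\int|f'|^p\Big).
\]
Together with \eqref{stem} and \eqref{lip}, this gives $|a^\pm-(\Q w)^\pm(z)|\le C\I_{R'}(z)$ for some $R'\ge3R$. The set $X\subset\Oe$ is convex, has diameter $O(\ve)$, and $|X^\pm|\ge c\ve^{d-1}h$. Hence
\[
|a^+-a^-|^p\le\frac{C\ve^p}{\ve^{d-1}h}\int_X|\nabla w|^p\le C\,\frac\ve h\,\I_{R'}(z)^p .
\]
So \eqref{bridge} holds with $\beta_\ve=C(1+\ve/h_\ve)$, and $\beta_\ve(\ve/\delta)^{p-1}\to0$ by \eqref{thick}.
\end{proof}

Without layers, Lemma~\ref{l:stem} has to apply on both sides at the same point. For $k,k'\in\Z^d$, the tangential gradient of $k\cdot\theta_n+k'\cdot\theta_m$ on $F$ is $\omega_F/\ve$, where
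\begin{equation}\label{omega}
\omega_F=P_jB_n^T(k+k')+P_j(B_m-B_n)^Tk' .
\end{equation}
We call $(k,k')$ \emph{fast} if $\delta|\omega_F|/\ve\to\infty$ uniformly for the $j$-faces in some neighborhood of $\bar x$. By continuity of $B$,
\begin{equation}\label{fast}
(k,k')\text{ is fast whenever }k+k'\notin L .
\end{equation}
Let $\mathbb G$ be the closure of the image of $\nu^\perp$ in $\R^d/\Z^d$. For periodic continuous $f$, let $\bar f(y)$ be the Haar average of $f$ over $y+\mathbb G$. This averaging retains exactly the Fourier modes in $L$.

\begin{lemma}\label{l:weyl}
Let $O^\pm$ be finite unions of sets $O_y$ with $y\in A^\pm$. Let $f^\pm$ be continuous and periodic, with $0\le f^\pm\le\chi_{O^\pm}$ and $\bar f^\pm>0$ everywhere. Suppose that every pair $(k,k')\notin L\times L$ with $\hat f^-(k)\hat f^+(k')\ne0$ is fast. Then $\bar x$ is $j$-linked, for all $h_\ve\ge0$ and all shifts.
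\end{lemma}

\begin{proof}
Suppose that $z\in F$ satisfies $\dist(z,\partial F)>R\ve$, $\theta_n(z)\in O^-$ and $\theta_m(z)\in O^+$. By Lemma~\ref{l:stem} the whole ball $\Ball(z,\rho\ve)$ lies in $\Oe$. The Poincar\'e inequality on this ball and \eqref{stem} give \eqref{bridge} with $\beta_\ve=C$. It remains to count such points.

Put $4\kappa=\min\bar f^-\cdot\min\bar f^+$. Let $\Psi(y,y')$ be a Fej\'er mean of $f^-(y)f^+(y')$ that is uniformly within $\kappa$ of it. The part of $\Psi$ with frequencies in $L\times L$ is its average over $\mathbb G\times\mathbb G$, so it is at least $3\kappa$. The finitely many other frequencies are fast. The mean of $\exp(2\pi i(k\cdot\theta_n+k'\cdot\theta_m))$ over a cube $S\subset F$ of side $\delta/N$ has modulus at most $CN\ve/(\delta|\omega_F|)$. Hence, in a neighborhood of $\bar x$ independent of $N$, the mean of $f^-(\theta_n)f^+(\theta_m)$ over every $S$ is at least $2\kappa-o(1)$. The points within $R\ve$ of $\partial F$ form a fraction $O(N\ve/\delta)$ of $S$. This proves the claim.
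\end{proof}

For $D\in C^1$ we call $\bar x$ \emph{$j$-regular} if $L_j(\bar x)\subset L_j(x)$ for all $x$ near $\bar x$, and $P_j\partial_jB(\bar x)^Tl\ne0$ for all $l\in\Z^d\setminus L_j(\bar x)$.

\begin{lemma}\label{l:cases}
The point $\bar x$ is $j$-linked, for all $h_\ve\ge0$ and all shifts, in each of the following cases:
\begin{itemize}
\item[(a)] the holes are interior and $d\ge3$;
\item[(b)] the holes are interior, $d=2$ and $L_j(\bar x)=\{0\}$;
\item[(c)] $D\in C^1$, the sampling is central, $r<1/2$ and $\bar x$ is $j$-regular.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose three distinct indices $i,i',i''$ with $\nu\cdot e_{i''}\ne0$. The hyperplanes $\{y_i\in\Z\}$ and $\{y_{i'}\in\Z\}$ lie in $E_{\bar x}$. Straight paths parallel to $e_{i''}$ show that they lie in $A^-\cap A^+$. They are compact modulo $\Z^d$, so we can take $f^-(y)=\varphi(y_i)$ and $f^+(y)=\varphi(y_{i'})$, where $\varphi$ is a narrow periodic bump at the integers. The relevant pairs are $(ae_i,a'e_{i'})$ with $a,a'\in\Z$. Every nonzero element of $L$ has a nonzero $i''$-th component, so $ae_i+a'e_{i'}\notin L$ unless $a=a'=0$. Thus $\bar f^\pm=\int_0^1\varphi>0$, and Lemma~\ref{l:weyl} applies by \eqref{fast}.

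(b) Both components of $\nu$ are nonzero, so the lines $\{y_1\in\Z\}$ and $\{y_2\in\Z\}$ lie in $A^-\cap A^+$. We argue as in (a), with $i=1$, $i'=2$ and $L=\{0\}$.

(c) For $y\in A^\pm$ choose a continuous periodic $f_y$ with $0\le f_y\le\chi_{O_y}$ and $f_y(y)=1$. By \eqref{meet}, the open sets $\{\bar f_y>0\}$ cover the torus, for either sign. Let $f^\pm$ be the maximum of the functions $f_y$ of a finite subcover. Let $(k,k')\notin L\times L$. In view of \eqref{fast} we may assume that $k+k'\in L$, so that $k'\notin L$. Near $\bar x$ the first term in \eqref{omega} vanishes, and
\[
|\omega_F|=\delta\,\Big|\int_0^1P_j\partial_jB(c_n+t\delta e_j)^Tk'\,dt\Big|\ge c\,\delta .
\]
Since $\delta^2/\ve\to\infty$, the pair is fast.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:wall}}]
Combine Lemma~\ref{l:cases}(a) with Lemma~\ref{l:comp}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:strong}}]
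We have $\|\nabla_y\T(w^\ve)\|_{L^p(\Omega\times Y^\ast)}\le C\ve$, which gives the weak convergence. The assertion on $w_1$ follows by subtracting its mean over $Y^\ast$. For the strong convergence we must also control the cells next to the faces.

Let $E$ contain the $\rho$-neighborhood of all lattice edges, and choose $b\Subset Y\cap\Ball(0,\rho)$. Consider any cell $\theta_n^{-1}(\xi+Y)$. Choose $e\in\{\pm1\}^d$ pointing, in each coordinate, from its center towards $c_n$. The translates of the cell by $t\ve e$, $0\le t\le R_0$, stay in $\Omega_n$, and the last one lies in the core. Rounding up each component, put $\xi(t)=\lceil\xi+tB_ne\rceil$. This lattice point and its one-sided limits in $t$ belong to the box $\xi+tB_ne+\overline Y$, so they are joined by lattice edges within that box. Hence a path of at most $C$ lattice edges in $\theta_n(\overline{\Omega_n})$ joins $\xi$ to $\xi'=\xi(R_0)$, and $\theta_n^{-1}(\xi')$ lies in the core.

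Intersect the $\rho$-neighborhoods of these edges with $\theta_n(\Omega_n)$. This gives convex subsets of $E$, and consecutive ones overlap in measure at least $c$. The first contains $\xi+b$ and the last contains $\xi'+b$. Thus $|m_n(\xi)-m_n(\xi')|\le C\I_R(x)$ for $x$ in the cell. With \eqref{lip} and the Poincar\'e inequality on $Y^\ast$ we obtain
\[
\|\T(w^\ve)(x,\cdot)-\Q w^\ve(x)\|_{L^p(Y^\ast)}\le C\I_R(x)
\]
on every cell near $\bar x$. Now \eqref{fub} and Lemma~\ref{l:comp}(i) give the strong convergence near $\bar x$, and $\bar x\in\Omega$ is arbitrary.
\end{proof}

\section{Sealed faces: Construction of counterexamples}\label{s:seal}

In this section $E_x\equiv E$, and $E'$ is a periodic open set with $\dist(E,\R^d\setminus E')>0$. For a $j$-face $F\subset\{x_j=a_F\}$ let
\[
K^-=\{x:x_j\le a_F,\ \theta_n(x)\in E'\},\qquad K^+=\{x:x_j\ge a_F,\ \theta_m(x)\in E'\}.
\]
Fix $\rho\in(0,1/8]$ and $C_1>0$. A \emph{disc} in $F$ is a set $\Delta=F\cap\Ball(z_F,\rho\delta)$ with $z_F\in F$ and $|z_F-c_F|\le\delta/4$.

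\begin{definition}
The face $F$ is \emph{sealed} if there are a disc $\Delta$ and locally constant functions $\chi^\pm:K^\pm\to\{0,1\}$ such that $\chi^-=\chi^+$ on $K^-\cap K^+\cap\Delta$, $\chi^-=1$ for $x_j<a_F-C_1\ve$, and $\chi^+=0$ for $x_j>a_F+C_1\ve$.
\end{definition}

\begin{lemma}\label{l:fail}
Let the layers be thin and let $V\subset\Omega$ be open. Suppose that there is $c>0$ such that, in every fixed cube contained in $V$ and for small $\ve$, a fraction at least $c$ of the $j$-faces is sealed. Then the compactness property fails in every open set that meets $V$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $h_\ve\delta^{p-1}\ve^{-p}\le C$. For a sealed face $F$ in $V$ we define $\chi_F$ on a part of $\Ball(z_F,\rho\delta)$. It equals $\chi^-$ where $x_j\le a_F$ and $\theta_n(x)\in E$, and $\chi^+$ where $x_j\ge a_F$ and $\theta_m(x)\in E$. If two such points are closer than $c'\ve$, with $c'$ small, the segment between them lies in $K^-$, or lies in $K^+$, or passes from $K^-$ to $K^+$ through a point of $K^-\cap K^+\cap\Delta$. So the two values agree. Hence $\chi_F$ is well defined and extends to a $C/\ve$-Lipschitz function from $\R^d$ to $[0,1]$.

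Take $\zeta\in C_0^\infty(\Ball(0,\rho))$ with $\int_{\{z_j=0\}}\zeta\,d\sigma=1$, and sum over the sealed faces in $V$:
\[
w^\ve(x)=\sum_F\delta\,\zeta\Big(\frac{x-z_F}\delta\Big)\chi_F(x),\qquad
q^\ve(x)=\sum_F(\nabla\zeta)\Big(\frac{x-z_F}\delta\Big)\chi_{\{x_j<a_F\}} .
\]
The supports are disjoint and $w^\ve\to0$ uniformly. In $\Oe\cap\Ball(z_F,\rho\delta)$ we have $\nabla\chi_F=0$ outside the layer. Therefore
\[
\|\nabla w^\ve\|^p_{L^p(\Oe)}\le C+C(\delta/\ve)^p\,h_\ve/\delta\le C .
\]
At points $x\in\Omega_n$ with $\theta_n(x)\in E$, the gradient $\nabla w^\ve$ is bounded, and it equals $q^\ve$ if $\dist(x,\Sigma_\ve)>C_1\ve$. Moreover $q^\ve$ is $C/\delta$-Lipschitz in each cube. Thus $\T(\nabla w^\ve)-q^\ve\to0$ in $L^p(\mathcal Y_\Omega)$.

The mean of $q^\ve$ is $e_j$ over the lower cube of each face in the sum, and zero over the other cubes. So along a subsequence $\T(\nabla w^\ve)\rightharpoonup\varrho(x)e_j$, with $\varrho\ge c$ a.e.\ in $V$. The compactness property would give $w=0$ and $\nabla_yw_1=\varrho D^Te_j$ on $E$. Since $E$ is connected, $w_1(x,\cdot)$ would be affine and nonconstant for $x\in V$, and hence not periodic.
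\end{proof}

A resonance controls only one component of $\theta_m-\theta_n$. This does not prevent the two sides from touching, and a path may cross the face many times through fragments cut off on either side. The next construction, parallel plates joined by zigzag wires, blocks all such paths.

\begin{lemma}\label{l:wire}
Let $\bar x\in\Omega$, and let $l\in\Z^d\setminus L_j(\bar x)$ be primitive. There are a connected periodic Lipschitz open set $E$, a set $E'$ as above, a constant $C_1$ and a neighborhood $V$ of $\bar x$ with the following property. A $j$-face in $V$ is sealed whenever it contains a disc $\Delta$ on which
\begin{equation}\label{mis}
\dist\big(l\cdot(\theta_m-\theta_n),\Z\big)\ge1/4 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the set.} After a unimodular change of the variable $y$ we have $l\cdot y=y_1$. Write $y=(y_1,y')$ and $\nu=\nu_j(\bar x)=(\alpha,\nu')$. Then $\nu'\ne0$, because $l\notin L_j(\bar x)$. Let $g:[0,1]\to\R$ be piecewise affine with nodes $0,\frac1{16},\frac{15}{16},1$ and values $3,-1,1,-3$ at these nodes. Put $f(\tau)=(g(\tau)-\alpha\tau)\nu'/|\nu'|^2$, so that $\nu\cdot(\tau,f(\tau))=g(\tau)$. For small $\sigma>0$ let
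\[
E^\sigma=\{y:\dist(y_1,\Z)<\sigma\}\cup\Big(\big\{(\tau,f(\tau)+u):0<\tau<1,\ |u|<\sigma\big\}+\Z^d\Big).
\]
This set is open, periodic, connected and Lipschitz. We shall take $E=E^{\sigma/2}$ and $E'=E^\sigma$. Call $y$ a \emph{middle point} if $\dist(y_1,\Z)\ge1/8$.

\emph{Step 2: the fragments.} There are $\sigma_0,c_0,C_0>0$ with the following property. Let $\sigma\le\sigma_0$ and $|\mu-\nu|\le\sigma_0$, and let $H$ be a closed half-space bounded by $\Pi=\{\mu\cdot y=t\}$. Let $X$ be a component of $E^\sigma\cap H$ that contains a middle point of $\Pi$. Then
\begin{itemize}
\item[(1)] $\operatorname{diam}X\le C_0$;
\item[(2)] $X\cap\Pi$ is the union of two sets, called \emph{spots}, of diameter at most $C_0\sigma$, and one of them has no middle points;
\item[(3)] each spot is at distance at least $c_0$ from the rest of $E^\sigma\cap\Pi$.
\end{itemize}
Indeed, after a lattice translation the middle point lies in the wire parametrized by $(\tau,u)$. There $\mu\cdot y=g(\tau)+O(\sigma_0)$, and $\mu\cdot y$ is affine on each of the three straight parts, with $\tau$-derivative $g'+O(\sigma_0)$. Since $|g|\le6/7$ on $[\frac18,\frac78]$, we have $|t|\le7/8$ for small $\sigma_0$. So for each $u$ the equation $\mu\cdot y=t$ has exactly three solutions $\tau_1(u)<\frac1{16}<\tau_2(u)<\frac{15}{16}<\tau_3(u)$. They are affine in $u$, with bounded slopes, and stay a fixed distance away from the nodes. Their graphs are therefore a fixed distance away from each other, from the plates and from the other wires. The component $X$ is $\{\tau_1(u)\le\tau\le\tau_2(u)\}$ or $\{\tau_2(u)\le\tau\le\tau_3(u)\}$, and (1)--(3) follow.

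\emph{Step 3: the sealing.} Choose $V$ such that $|\nu_j(x)-\nu|\le\sigma_0$ in $V$. Call the components of $K^-$ and $K^+$ lower and upper \emph{pieces}. A point $z$ of the plane $\{x_j=a_F\}$ is \emph{middle} for a lower piece if $\theta_n(z)$ is a middle point, and for an upper piece if $\theta_m(z)$ is. A piece is \emph{loose} if it contains a point of this plane that is middle for it, and \emph{firm} otherwise. A lower and an upper piece \emph{touch} if they share a point of $\Delta$. By \eqref{mis}, such a point is middle for at least one of the two.

We claim that, for small $\sigma$, no sequence of touching pieces leads from a firm lower piece to a firm upper piece. Otherwise take a shortest such sequence $X_0,\dots,X_k$, with points $z_i\in X_{i-1}\cap X_i\cap\Delta$. The pieces are distinct and alternate between the two sides, and $X_1,\dots,X_{k-1}$ are loose. We show by induction that $z_i$ is middle for $X_i$. For $i=1$ this holds because $X_0$ is firm.

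Suppose it holds for some $i<k$. If $z_i$ and $z_{i+1}$ were in the same spot of $X_i$, then $|z_i-z_{i+1}|\le C\sigma\ve$ by (2). The pieces $X_{i-1}\ni z_i$ and $X_{i+1}\ni z_{i+1}$ lie on the same side, so they are not the pair $X_0,X_k$, and one of them is loose. For small $\sigma$, property (3) would force $X_{i-1}=X_{i+1}$, which is false. Hence $z_{i+1}$ lies in the other spot of $X_i$. By (2) it is not middle for $X_i$, so it is middle for $X_{i+1}$. This completes the induction. For $i=k$ it contradicts the firmness of $X_k$, and the claim follows.

Let $\chi^\pm=1$ on the firm lower pieces and on all pieces reached from them by a sequence of touching pieces. Let $\chi^\pm=0$ on the others. By (1), a piece that reaches farther than $C_1\ve$ from the plane is firm, for a suitable $C_1$. So $F$ is sealed.
\end{proof}

\section{Thin layers: Proofs of the characterization and of the generic result}\label{s:char}

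\begin{proof}[{\bf Proof of Theorem~\ref{t:char}}]
\emph{Sufficiency.} The boundaries of the relatively closed sets $N_{j,k}=\{x\in\Omega:k\in L_j(x)\}$, $k\ne0$, are nowhere dense. The sets
\[
N'_{j,l}=\{x\in\Omega:l\notin L_j(x),\ P_j\partial_jB(x)^Tl=0\}
\]
are locally closed, so they are nowhere dense as soon as they have empty interior.

If there is no resonance, then $r<1/2$ and all $N'_{j,l}$ are nowhere dense. A point outside all $\partial N_{j,k}$ and $N'_{j,l}$ is $j$-regular for every $j$. Such points are dense by Baire's theorem, and Lemmas~\ref{l:cases}(c) and~\ref{l:comp} give the assertion in (i).

For (ii) we may assume $d=2$, by Theorem~\ref{t:wall}. Suppose there is no rational resonance. If $r\ge1/2$, every $N_{j,k}$ has empty interior. If $r<1/2$, every $N'_{j,l}\cap\operatorname{Int}N_{j,k}$ is nowhere dense. So there is a dense set of points $x$ such that, for each $j$, either $L_j(x)=\{0\}$, or $r<1/2$ and $x$ is $j$-regular. We conclude by Lemmas~\ref{l:cases}(b),(c) and~\ref{l:comp}.

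\emph{Necessity in (i).} Let $(V,j,l)$ be a resonance. We may take $l$ primitive, and shrink $V$ to a ball in which Lemma~\ref{l:wire} applies. Proceeding along each column of cubes in the direction $e_j$, choose the shifts so that $l\cdot(\theta_m-\theta_n)(c_F)=1/2$ for all $j$-faces. If $r<1/2$, then $P_j(B_m-B_n)^Tl=0$ for the faces in $V$, so $l\cdot(\theta_m-\theta_n)$ is constant on each of them. If $r\ge1/2$, then on the disc centered at $c_F$
\begin{equation}\label{drift}
|(\theta_m-\theta_n)(z)-(\theta_m-\theta_n)(c_F)|\le C\rho\,\delta^2/\ve\le C\rho .
\end{equation}
For small $\rho$ we obtain \eqref{mis} in both cases. All $j$-faces in $V$ are sealed, and Lemma~\ref{l:fail} applies.

\emph{Necessity in (ii).} Let $d=2$ and let the resonance be rational, with vector $k$. Let $\Gamma=\partial Y+\Z^2$, and let $\ell$ be the line through $y_\ast=(\frac12,\frac12)$ orthogonal to $k$. The line is invariant under a nonzero lattice translation, and $\ell\cap\Gamma$ is finite modulo this translation. So there is $s\perp k$ with $((\ell\cap\Gamma)+s)\cap\Gamma=\emptyset$. By compactness there is a small $\sigma>0$ such that
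\[
\dist(y,\Gamma)+\dist(y+s,\Gamma)\ge5\sigma\qquad\text{for all }y\in\ell .
\]
Let $E$ and $E'$ be the open $\sigma$- and $2\sigma$-neighborhoods of $\Gamma$. The hole of $E$ is $[\sigma,1-\sigma]^2$.

Group the cubes in pairs in the direction $e_j$. For the face inside each pair choose the shifts so that $\theta_n(c_F)=y_\ast$ and $\theta_m(c_F)=y_\ast+s$. For these faces in $V$ we have $\theta_n(F)\subset\ell$, and $|\theta_m-\theta_n-s|\le\sigma$ on the disc centered at $c_F$, if $\rho$ is small. For $r\ge1/2$ the last bound follows from \eqref{drift}. For $r<1/2$ the matrix $P_j\partial_jB^T$ annihilates the independent vectors $k$ and $l$, so $\theta_m-\theta_n=s$ on $F$. Hence $K^-\cap K^+\cap\Delta=\emptyset$, and $F$ is sealed with $\chi^-=1$ and $\chi^+=0$. Lemma~\ref{l:fail} applies again.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:layer}(ii)}]
For $D=I$ and $E_x\equiv E$ the sampling points play no role. The triple $(\Omega,1,e_2)$ is a rational resonance, with $k=e_1$, for every $r$. The counterexamples of the preceding proof give the assertion.
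\end{proof}

We use two standard facts. First, a relatively closed set of zero $\mathcal H^{d-1}$-measure is removable for $W^{1,p}$, since almost every line parallel to an axis misses it. Second, Eilenberg's inequality \cite[2.10.25]{Federer} states that
\[
\int^\ast_{\R^m}\mathcal H^s(M\cap\pi^{-1}(a))\,da\le C\,\mathcal H^{m+s}(M)
\]
for a Lipschitz map $\pi$ into $\R^m$. So if $M$ is a $C^1$ manifold of dimension $m+s$, almost every fiber has $\sigma$-finite $\mathcal H^s$-measure.

\begin{proof}[{\bf Proof of Theorem~\ref{t:gen}}]
The failure for $r\ge1/2$ follows from Theorem~\ref{t:char}(i). Let $\mathcal F_j$ be the countable family of the functions $P_jB^Tl$ and $P_j\partial_jB^Tl$, with $l\in\Z^d\setminus\{0\}$. Let $Z_j\subset\Omega$ be the union of their zero sets, and $Z=\bigcup_jZ_j$. A point outside $Z_j$ has $L_j=\{0\}$ and is $j$-regular. By Lemma~\ref{l:cases} it is $j$-linked, both in (i) with $r<1/2$ and in (ii). By Lemma~\ref{l:comp} the compactness property holds in an open set $U\supset\Omega\setminus Z$.

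For fixed $x$, each $f\in\mathcal F_j$ is an affine surjective function of $A$ with values in $e_j^\perp$. Its zero set in the variables $(x,A)$ is thus a $C^1$ manifold of codimension $d-1$. Hence, for a.e.\ $A$, the set $Z$ has $\sigma$-finite $\mathcal H^1$-measure. In particular $U$ has full measure, and it remains to show that $w\in W^{1,p}(\Omega)$. For $d\ge3$ this follows from removability.

Let $d=2$. The $2$-jet of $A$ at a point can be prescribed freely. So each of the pairs
\[
(f,\partial_2f),\qquad(f',\partial_1f'),\qquad(f,f'),\qquad\text{with }f\in\mathcal F_1,\ f'\in\mathcal F_2,
\]
is an affine surjective function of $A$ with values in $\R^2$, and is $C^1$ in $(x,A)$. For a.e.\ $A$ all their zero sets are countable. Then $Z_1\cap Z_2$ is countable, and $Z_j$ is a countable union of points and of compact $C^1$ graphs over the $x_j$-axis.

Let $S\subset Z$ be the relatively closed set of points near which $w$ is not of class $W^{1,p}$, and suppose that $S\ne\emptyset$. By Baire's theorem there is a ball $O\Subset\Omega$ such that $S\cap O$ is nonempty and lies in one of these points or graphs. The set $S\cap O$ is uncountable, since otherwise it would be removable. So it lies in a graph, say in $Z_1$, and contains a point $\bar x\notin Z_2$ that is not an end point. Near $\bar x$, the function $w$ is of class $W^{1,p}$ above and below the graph, and $\partial_2w\in L^p$ by Lemma~\ref{l:comp}(iii). Hence the two traces of $w$ on the graph agree, and $w$ is of class $W^{1,p}$ near $\bar x$. This contradiction shows that $S=\emptyset$. Since $w\in W^{1,p}(U)$, we conclude that $w\in W^{1,p}(\Omega)$.
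\end{proof}

\textit{Remark.} The absence of resonances does not imply compactness in all of $\Omega$. Let $d\ge3$, $r<1/2$, $h_\ve=0$, $\Omega=(-1,1)^d$ and
\[
B=I+x_1^2A_1+\sum_{i\ge2}x_iA_i,
\]
where the matrices $A_i$ are small and $P_iA_i^Tl\ne0$ for all $l\in\Z^d\setminus\{0\}$. There is no resonance. Let the plane $\{x_1=0\}$ consist of faces, so that central sampling gives $B_n=B_m$ across it. Let $E$ be a thin neighborhood of the lattice edges; it is disjoint from its translate by $s=(\frac12,\dots,\frac12)$. Take the shift $0$ on one side of the plane and $s$ on the other. Then $\Oe$ does not meet the plane, and $w^\ve=\chi_{\{x_1>0\}}$ has a limit outside $W^{1,p}(\Omega)$.

\section{Homogenization of a Neumann problem and plywood-like structures}\label{s:app}

Whenever the compactness property holds, the cut holes leave no trace in the macroscopic equation. Consider
\[
-\Delta u^\ve+u^\ve=f\ \text{ in }\Oe,\qquad\nabla u^\ve\cdot{\bf n}=0\ \text{ on }\partial\Oe,
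\]
in its weak form in $H^1(\Oe)$, with $f\in L^2(\Omega)$.

\begin{theorem}
Let $p=2$ and $0\le h_\ve\le\ve$, let $E_x\equiv E$ be Lipschitz, and put $Y^\ast=E\cap Y$. If the compactness property holds in $\Omega$, then $\T(u^\ve)\rightharpoonup u$ in $L^2(\Omega\times Y^\ast)$, where $u\in H^1(\Omega)$ is the unique solution of
\[
\int_\Omega\mathcal A\nabla u\cdot\nabla\psi\,dx+|Y^\ast|\int_\Omega(u-f)\psi\,dx=0\qquad\text{for all }\psi\in H^1(\Omega).
\]
The symmetric matrix $\mathcal A$ is given by $\mathcal A(x)\eta\cdot\eta=\min_\varphi\int_{Y^\ast}|\eta+D(x)^{-T}\nabla\varphi|^2dy$, with the minimum over periodic $\varphi\in H^1_{\rm loc}(E)$.
\end{theorem}

\begin{proof}
The solutions are bounded in $H^1(\Oe)$. Let $(u,u_1)$ be a limit given by the compactness property. In $\Omega_n$ we use the test function
\[
\psi+\ve\min\{1,\dist(x,\Sigma_\ve)/\sqrt{\ve\delta}\}\,\psi_1(x)\,\varphi(\theta_n(x)),
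\]
where $\psi_1\in C_0^\infty(\Omega)$ and $\varphi$ is smooth and periodic. Its gradient is bounded by $|\nabla\psi|+C$, and its unfolded gradient converges strongly to $\nabla\psi+\psi_1D^{-T}\nabla\varphi$. The layers and the set not covered by cells have vanishing measure, so they do not contribute. In the limit,
\[
\int_{\Omega\times Y^\ast}(\nabla u+D^{-T}\nabla_yu_1)\cdot(\nabla\psi+\psi_1D^{-T}\nabla\varphi)+(u-f)\psi\ dy\,dx=0 .
\]
Smooth periodic functions are dense in $H^1(E/\Z^d)$, since $E$ is Lipschitz. Taking $\psi=0$ shows that $u_1(x,\cdot)$ is a minimizer for $\eta=\nabla u(x)$. Taking $\psi_1=0$ then gives the equation. By \eqref{coer}, $\mathcal A$ is uniformly elliptic. So $u$ is unique and the whole sequence converges.
\end{proof}

The counterexamples in Section~\ref{s:char} use specially chosen shifts. The threshold $r=1/2$ also appears with no shifts at all, in the plywood-like structure.

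\begin{theorem}
Let $d=3$, and let $B(x)$ be the rotation about the $x_3$-axis by an angle $\phi(x_3)$, where $\phi\in C^2(\R)$ and $\phi'$ does not vanish. Let $h_\ve=0$ and $s_n^\ve=0$, and let the sampling be central. Then the compactness property holds in $\Omega$ for every $\E$ if and only if $r<1/2$.
\end{theorem}

\begin{proof}
For $j=1,2$ we have $\theta_n=\theta_m$ across each $j$-face. Away from an $O(\ve)$-neighborhood of $\partial F$, the sets $\theta_n^{-1}(\xi+W_0)$ that cross $F$ lie in $\Oe$. So $v_n$ and $v_m$ are there restrictions of one interpolant, and the proof of \eqref{lip} gives \eqref{bridge} with $\beta_\ve=C$. Next, $L_3(x)=\Z e_3$ and $|P_3\partial_3B^Tl|=|\phi'||P_3l|$, so every point is $3$-regular. For $r<1/2$ we conclude by Lemmas~\ref{l:cases}(c) and~\ref{l:comp}.

Let $r\ge1/2$. Fix $\bar x$ and a primitive $l$ with $|\phi'(\bar x_3)||P_3l|>8$. On each horizontal plane of faces near $\bar x$, the function $l\cdot(\theta_m-\theta_n)$ is a single affine function. The length of its gradient lies between $4\delta/\ve$ and $C\delta/\ve$. If $r=1/2$, then $\delta/\ve=1/\delta$, and the function takes a value in $\frac12+\Z$ within distance $\delta/4$ of every $c_F$. So for small $\rho$ each of these faces contains a disc with \eqref{mis}. If $r>1/2$, then \eqref{mis} holds on parallel strips that cover half of the plane. Their width is of order $\ve/\delta$, which tends to zero and is much larger than $\delta$. So in every fixed cube near $\bar x$, asymptotically half of the $3$-faces lie in these strips. In both cases Lemmas~\ref{l:wire} and~\ref{l:fail} apply.
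\end{proof}

\section{Discussion}\label{s:disc}

Three mechanisms can join neighboring patches: a solid layer much thicker than $\ve^{p-r(p-1)}$, the crossing of cell walls, and the moir\'e effect for $r<1/2$. The first two need only a continuous matrix $D$. The third requires that $D$ vary between neighboring patches, and this is why Theorems~\ref{t:char} and~\ref{t:gen} assume central sampling.

The necessary conditions proved here concern statements that are uniform in the shape of the holes. We do not characterize compactness for one prescribed shape and one prescribed family of shifts. For such a medium, Lemma~\ref{l:comp} gives a sufficient condition and Lemma~\ref{l:fail} an obstruction. Nor do we identify the macroscopic equation when compactness fails. In that case the proof of Lemma~\ref{l:fail} shows that cracks of the size of a patch can carry a part of the macroscopic gradient.

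\end{document}
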